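# Selberg's anisotropic bilinear estimate from Archimedes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Selberg's anisotropic bilinear $L^2$ estimate for the wave equation in three space dimensions, at full strength and with an explicit constant. After slicing in frequency, one needs the area of a plane section of a thin ellipsoidal shell. Seen from a focus, this section lies in a spherical zone, whose area is given by Archimedes' theorem. An independent last section gives short proofs of Selberg's three localized null form estimates and removes two hypotheses from one of them.

## 1. The theorem

Write $\widehat u(\tau,\xi)=\iint e^{-i(t\tau+x\cdot\xi)}u\,dt\,dx$ for the Fourier transform on $\mathbb R^{1+3}$. Let $P_S$ be the Fourier multiplier with symbol $\mathbf 1_S$, and let $\|\cdot\|$ denote the $L^2$ norm. For $N,L>0$ put
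$$K^\pm_{N,L}=\{(\tau,\xi):\ N/2<|\xi|\le N,\ \ |\tau\mp|\xi||\le L\}.$$
Throughout, $u_1,u_2\in L^2(\mathbb R^{1+3})$ satisfy
$$\operatorname{supp}\widehat{u_j}\subset K^{\pm_j}_{N_j,L_j}\qquad(j=1,2),\tag{1}$$
where the signs and the numbers $N_j,L_j>0$ are arbitrary. We write $N_{\min}=\min(N_1,N_2)$, and define $N_{\max}$, $L_{\min}$, $L_{\max}$ similarly.

**Theorem 1.** *Let $\omega\in\mathbb S^2$ and $0<\alpha\le\pi/2$, and let $I\subset\mathbb R$ have finite measure. Assume (1), and assume that on the support of $\widehat{u_1}$ the angle between $\xi$ and the plane $\omega^\perp$ is at least $\alpha$. Then*
$$\|P_{\xi\cdot\omega\in I}(u_1u_2)\|^2\le 3\,\frac{|I|\,N_{\min}L_1L_2}{\alpha}\,\|u_1\|^2\|u_2\|^2 .$$

### Previous work

Without the restriction to $\xi\cdot\omega\in I$, the standard estimate is
$$\|u_1u_2\|^2\lesssim N_{\min}^2L_1L_2\|u_1\|^2\|u_2\|^2.$$
It belongs to the theory begun by Klainerman and Machedon [4]; see also Foschi–Klainerman [3] and Tao [7].

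Theorem 1, for an interval $I$ and small $\alpha$, with an unspecified constant, is the main anisotropic estimate of Selberg [5, Theorem 2.1]. It is used in the almost optimal local well-posedness theorem for the Maxwell–Dirac system [2].

The only earlier proof I know is Selberg's [5, §6]; his two-dimensional analogue [6] follows the same scheme. That proof uses:

- a tiling argument and a Whitney decomposition in angle;
- three cases according to the direction of the second frequency, with further subcases;
- an orthogonality argument to avoid a logarithmic loss;
- a lemma on projections of spherical discs;
- a separate theorem on the area of an ellipsoid or hyperboloid inside a ball and a slab, which needs its own case analysis [5, Theorem 2.2 and §9].

### What is new

The contribution is the proof in Sections 2 and 3. It uses none of the ingredients just listed and no earlier bilinear or Strichartz estimate. All signs, angles and frequency ratios are handled by a single computation, Lemma 2. Besides calculus and the theorems of Plancherel, Fubini, Minkowski and Cauchy–Schwarz, we need only the following fact.

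**Archimedes' theorem.** *The part of the unit sphere in $\mathbb R^3$ between two parallel planes at distance $w$ has area at most $2\pi w$.*

The reductions around Lemma 2 are standard. For the Cauchy–Schwarz reduction to a volume and the use of complex conjugation, see [3, 7]. Slicing in frequency is used for related problems in, for example, [1]. Polar coordinates about a focus appear in [3, 4]. It is a classical fact that a plane section of a prolate spheroid is seen from a focus as a circle. The new step is to use a thickened form of this fact, which we prove directly.

## 2. An area bound

**Lemma 2.** *Let $\Pi\subset\mathbb R^3$ be a plane at distance $\ell>0$ from the origin, let $p\in\mathbb R^3$, and let $J$ be a bounded interval. Then the set*
$$E=\Big\{\xi\in\Pi:\ \tfrac{N_1}2<|\xi|\le N_1,\quad \tfrac{N_2}2<|p-\xi|\le N_2,\quad |\xi|+|p-\xi|\in J\Big\}$$
*has area at most $48\pi N_1N_{\min}|J|/\ell$.*

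*Proof.* The bound is additive in $J$, so by subdividing we may assume $|J|\le N_2$. We may also assume $E\neq\emptyset$. Let $t\in J$ be a value taken by $|\xi|+|p-\xi|$ on $E$. Then $t>N_{\max}/2$.

For $\xi\in E$ we have $t-|\xi|=|p-\xi|+\varepsilon$ with $|\varepsilon|\le|J|\le N_2$. Squaring gives
$$\big|(t-|\xi|)^2-|p-\xi|^2\big|\le 3N_2|J|.\tag{2}$$

Write $\Pi=\{\xi:\nu\cdot\xi=\ell\}$ with $|\nu|=1$. For $\xi\in\Pi$,
$$(t-|\xi|)^2-|p-\xi|^2=t^2-|p|^2+2p\cdot\xi-2t|\xi|=2t\,(a\cdot\xi-|\xi|),$$
where
$$a=\frac pt+\frac{t^2-|p|^2}{2t\ell}\,\nu$$
does not depend on $\xi$. Divide (2) by $2t|\xi|>N_1N_{\max}/2$. We find that for every $\xi\in E$ the direction $\xi/|\xi|$ lies in the zone
$$Z=\{v\in\mathbb S^2:\ |a\cdot v-1|\le h\},\qquad h=\frac{6N_2|J|}{N_1N_{\max}}=\frac{6N_{\min}|J|}{N_1^2}.$$

Whatever $a$ is, the area of $Z$ is at most $8\pi h$. This is trivial if $h\ge1/2$ or $Z$ is empty. Otherwise $|a|\ge1-h>1/2$. Then $Z$ lies between two parallel planes at distance $2h/|a|\le4h$, and Archimedes' theorem applies.

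Finally, the radial projection $\xi\mapsto\xi/|\xi|$ from $\Pi$ to $\mathbb S^2$ is injective. Its Jacobian is the solid angle density $\ell/|\xi|^3$, which is at least $\ell/N_1^3$ on $E$. Therefore
$$\operatorname{area}(E)\le\frac{N_1^3}{\ell}\cdot8\pi h=\frac{48\pi N_1N_{\min}|J|}{\ell}.\qquad\square$$

## 3. Proof of Theorem 1

Rotate so that $\omega=(0,0,1)$, and write $\xi=(\eta,m)\in\mathbb R^2\times\mathbb R$. For a function $F$ on $\mathbb R^{1+3}$, let $F^m(\tau,\eta)=F(\tau,\eta,m)$ be its slice at height $m$. Put $F_j=\widehat{u_j}$. After a change on a null set, $F_j$ vanishes everywhere outside the set allowed by the hypotheses, and all its slices lie in $L^2(\mathbb R^{1+2})$.

**Step 1: two slices.** We claim that for all $m_1,m_2\in\mathbb R$ the functions $G_j=F_j^{m_j}$ satisfy
$$\|G_1*G_2\|^2\le M\|G_1\|^2\|G_2\|^2,\qquad M=\frac{384\pi^2N_{\min}L_1L_2}{\alpha}.\tag{3}$$

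By the angle hypothesis, $G_1=0$ unless
$$|m_1|\ge\tfrac12N_1\sin\alpha\ge N_1\alpha/\pi,\tag{4}$$
so we assume (4). The function $G_j$ vanishes outside
$$A_j=\{(\tau,\eta):(\tau,\eta,m_j)\in K^{\pm_j}_{N_j,L_j}\}.$$

Replacing $G_j(\tau,\eta)$ by $\overline{G_j(-\tau,-\eta)}$ reverses the sign $\pm_j$ in $A_j$. This operation conjugates the inverse Fourier transform of $G_j$, so by Plancherel it changes neither side of (3). We may therefore take both signs to be $+$.

By Cauchy–Schwarz, for each $Y=(\tau_0,\eta_0)$,
$$|G_1*G_2(Y)|^2\le|A_1\cap(Y-A_2)|\cdot\big(|G_1|^2*|G_2|^2\big)(Y).$$
The last factor has integral $\|G_1\|^2\|G_2\|^2$. So it suffices to show that $|A_1\cap(Y-A_2)|\le M$.

Let $(\tau,\eta)\in A_1\cap(Y-A_2)$, and put $\xi=(\eta,m_1)$ and $p=(\eta_0,m_1+m_2)$. Then $(\tau,\xi)\in K^+_{N_1,L_1}$ and $(\tau_0-\tau,p-\xi)\in K^+_{N_2,L_2}$. In particular,
$$\big|\tau-|\xi|\big|\le L_1,\qquad\big|\tau_0-\tau-|p-\xi|\big|\le L_2.$$
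For fixed $\eta$, these conditions confine $\tau$ to an interval of length $2L_{\min}$. Moreover, $\xi$ belongs to the set $E$ of Lemma 2, with
$$\Pi=\mathbb R^2\times\{m_1\},\qquad J=[\tau_0-L_1-L_2,\ \tau_0+L_1+L_2].$$
Since $|J|\le4L_{\max}$, the lemma and (4) give
$$|A_1\cap(Y-A_2)|\le2L_{\min}\cdot\frac{48\pi N_1N_{\min}\cdot4L_{\max}}{N_1\alpha/\pi}=M.$$
This proves (3).

**Step 2: integration over the slices.** For every $s\in\mathbb R$ we have $(F_1*F_2)^s=\int F_1^m*F_2^{s-m}\,dm$. Minkowski's inequality, (3) and Cauchy–Schwarz give
$$\|(F_1*F_2)^s\|\le M^{1/2}\int\|F_1^m\|\,\|F_2^{s-m}\|\,dm\le M^{1/2}\|F_1\|\,\|F_2\|.$$
Square this and integrate over $s\in I$. Since $\widehat{u_1u_2}=(2\pi)^{-4}F_1*F_2$ and $\|\widehat u\|=(2\pi)^2\|u\|$, we obtain
$$\|P_{\xi\cdot\omega\in I}(u_1u_2)\|^2\le(2\pi)^{-4}M\,|I|\,\|u_1\|^2\|u_2\|^2.$$
As $(2\pi)^{-4}\cdot384\pi^2=24/\pi^2<3$, Theorem 1 is proved. $\square$

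## 4. Supplement: the null form estimates

This section is not needed for Theorem 1. It shows that the localized null form estimates of [5] can also be proved without angular decompositions.

Let $\theta\in[0,\pi]$ be the angle between $\pm_1\xi_1$ and $\pm_2\xi_2$. For a bounded measurable symbol $b(\xi_1,\xi_2)$, define $\mathfrak B_b$ by
$$\widehat{\mathfrak B_b(u_1,u_2)}(\tau_0,p)=\iint b(\xi,p-\xi)\,\widehat{u_1}(\tau,\xi)\,\widehat{u_2}(\tau_0-\tau,p-\xi)\,d\tau\,d\xi.$$

**Theorem 3.** *Assume (1) and one of the following:*

*(a) $|b|\le\theta$, and the spatial frequencies of $u_1$ lie within distance $r$ of a line through the origin;*

*(b) $|b|\le\theta^{1/2}$, and the spatial frequencies of $u_1$ lie in a ball of radius $r$.*

*Then for every measurable $S\subset\mathbb R^{1+3}$, with an absolute implied constant,*
$$\|P_S\mathfrak B_b(u_1,u_2)\|^2\lesssim r^2L_1L_2\,\Big(\sup_{X\in\mathbb R^{1+3}}\|P_{S-X}u_1\|^2\Big)\|u_2\|^2.$$

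Taking $S=\mathbb R^{1+3}$ gives Theorems 2.3 and 2.4 of [5]. Taking $S$ to be a slab in case (a) gives Theorem 2.5 of [5], without its restrictions $r\ll N_{\min}$ and $\theta\ll1$. Selberg remarks there that the second restriction is probably not essential. We do not treat his low output estimate [5, Theorem 2.6].

*Proof.* Let $D$ be the intersection of the tube or ball with $\{N_1/2<|\xi|\le N_1\}$. Fix $(\tau_0,p)$, let $J$ be as in Step 1, and put
$$f(\xi)=\pm_1|\xi|\pm_2|p-\xi|,\qquad W=\int_D|b(\xi,p-\xi)|^2\,\mathbf 1_J(f(\xi))\,d\xi.$$
Cauchy–Schwarz and integration in $\tau$, as in Step 1, give
$$|\widehat{\mathfrak B_b(u_1,u_2)}(\tau_0,p)|^2\le2L_{\min}W\cdot\big(|\widehat{u_1}|^2*|\widehat{u_2}|^2\big)(\tau_0,p).$$
The integral of the last factor over $S$ equals $\int|\widehat{u_2}(X)|^2\,\|\mathbf 1_{S-X}\widehat{u_1}\|^2\,dX$. It therefore suffices to prove $W\lesssim r^2|J|$.

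Away from $0$ and $p$ we have
$$\nabla f=e_1-e_2,\qquad e_1=\pm_1\frac{\xi}{|\xi|},\quad e_2=\pm_2\frac{p-\xi}{|p-\xi|},\qquad e_1\cdot e_2=\cos\theta.$$
If the domain of a $C^1$ function $g$ of one variable splits into $k$ intervals on which $g$ is monotone, then a change of variables gives
$$\int|g'|\,\mathbf 1_J(g)\le k|J|.\tag{5}$$

(a) On a ray $\xi=\rho v$ with $|v|=1$ that misses $p$,
$$\pm_1\partial_\rho f=e_1\cdot(e_1-e_2)=1-\cos\theta\gtrsim\theta^2.$$
So $f$ is monotone on the ray, and (5) gives $\int\theta^2\mathbf 1_J(f)\,d\rho\lesssim|J|$. The rays meeting $D$ fill a solid angle $O(r^2/N_1^2)$, and $\rho^2\le N_1^2$ on $D$. Polar coordinates now give $W\lesssim r^2|J|$.

(b) Here $|b|^2\le\theta\lesssim|e_1-e_2|\le\sum_{i=1}^3|\partial_if|$. On a line parallel to a coordinate axis that misses $0$ and $p$, the function $f$ has the form
$$g(x)=\pm_1\sqrt{x^2+A^2}\pm_2\sqrt{(x-q)^2+B^2},\qquad A,B>0.$$
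Its critical points satisfy $B^2x^2=A^2(x-q)^2$. This equation has at most two roots unless $q=0$ and $A=B$, and in that case $g$ is a constant multiple of $\sqrt{x^2+A^2}$. Hence (5) always holds with $k=3$. The projection of $D$ on each coordinate plane has area at most $\pi r^2$, so Fubini's theorem gives $W\lesssim r^2|J|$. $\square$
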